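\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\6}{\partial}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hopf}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\ $\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf HKT-structures on Hopf bundles\\[3mm] with arbitrary holonomy}
\end{center}
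\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $B$ be a quaternionic vector bundle of rank $n$ on a compact
hypercomplex manifold $M$, with a connection of $SU(2)$-invariant
curvature. The non-zero vectors of $B$, taken modulo a dilation, form
a compact hypercomplex manifold $\Hopf(B)$. Verbitsky proved that
$\Hopf(B)$ is HKT when $M$ is HKT and the holonomy lies in $Sp(n)$.
We remove the holonomy assumption and describe all dilation-invariant
HKT-metrics on $\Hopf(B)$. We then determine when the assumption on
$M$ is necessary. Given $G\subset GL(n,\H)$, the equivalence
``$\Hopf(B)$ is HKT if and only if $M$ is HKT'' holds for all bundles
with holonomy in $G$ exactly when $G$ preserves a probability measure
on $\H P^{n-1}$. In particular, a compact HKT-manifold can be fibered
over a hypercomplex manifold which has no HKT-metric.
\end{abstract}

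{\small\tableofcontents}

\section{Introduction}

HKT-manifolds, or hyperk\"ahler manifolds with torsion, go back to
Howe and Papadopoulos \cite{HP}, and their geometry was developed by
Grantcharov and Poon \cite{GP}. Their place among hypercomplex
manifolds is comparable to that of K\"ahler manifolds among complex
ones.

Recall that a {\bf hypercomplex structure} is a triple of integrable
complex structures with $IJ=-JI=K$. A Riemannian metric $g$ invariant
under $I,J,K$ is {\bf HKT} if the form
\[ \Omega_g=g(J\cdot,\cdot)+\sqrt{-1}\,g(K\cdot,\cdot), \]
which has type $(2,0)$ for $I$, satisfies $\6\Omega_g=0$. We call a
hypercomplex manifold HKT if it carries such a metric. This is
automatic in real dimension 4, but not in dimension 8 \cite{FG}.

Let $B$ be a bundle of left $\H$-modules of rank $n$ on a hypercomplex
manifold $M$, with an $\H$-linear connection. We say that $B$ is
{\bf autodual} if the curvature has type $(1,1)$ for each of $I,J,K$.
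The connection is not required to preserve a metric. Fix a real number
$q$ with $|q|>1$, and let $\Tot^\circ B$ be the complement of the zero
section. The {\bf Hopf bundle}
\[ \Hopf(B)=\Tot^\circ B/(b\sim qb) \]
is a hypercomplex manifold fibered over $M$, compact if $M$ is compact.

Verbitsky \cite[Theorems 7.2 and 8.1]{V} proved that $\Tot B$ and
$\Hopf(B)$ are HKT if $M$ is HKT and the holonomy of $B$ lies in
$Sp(n)$. His main example is the tangent bundle of a hyperk\"ahler
manifold. Other HKT-metrics on fibered spaces were obtained by twisting
\cite{GP,Sw}, on locally conformally hyperk\"ahler manifolds
\cite{OPS}, and recently on circle bundles over 3-quasi-Sasakian
manifolds \cite{Ma}. In these constructions the structure group acts
on the fiber by isometries. Barberis and Fino \cite{BF} showed that
the natural left-invariant metric on a semidirect product of a Lie
group with $\H^n$ is HKT only when the representation is unitary and
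the metric on the base is HKT.

We show that, over a compact base, the holonomy assumption can be
dropped. We also determine exactly for which holonomy groups the
assumption on the base is necessary.

\begin{theorem}\label{main}
Let $G\subset GL(n,\H)$ be an arbitrary subgroup.
\begin{description}
\item[(i)] If $M$ is a compact HKT-manifold, then $\Hopf(B)$ and
$\Tot B$ are HKT for every autodual bundle $B$ on $M$. In particular,
this holds for $B=TM$ with the Obata connection.
\item[(ii)] Suppose that $G$ preserves a probability measure on
$\H P^{n-1}$. Let $B$ be an autodual bundle with holonomy in $G$ on a
compact hypercomplex manifold $M$. Then $\Hopf(B)$ is HKT if and only
if $M$ is HKT.
\item[(iii)] Suppose that $G$ preserves no probability measure on
$\H P^{n-1}$. Then for every $m\geq2$ there are a compact hypercomplex
manifold $M$ of real dimension $4m$ and a flat bundle $B$ on $M$ with
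holonomy in $G$, such that $\Hopf(B)$ is HKT and $M$ is not.
\end{description}
\end{theorem}

\begin{pf}
See Sections \ref{S:base}, \ref{S:measure} and \ref{S:new}, respectively.
\end{pf}

Part (ii) covers compact groups, solvable groups, and all bundles of
rank one. Part (iii) applies to $SL(2,\Z)\subset GL(2,\H)$, because a
non-trivial unipotent element preserves only the Dirac measure at its
fixed point. This gives a compact HKT-manifold of real dimension 16
fibered over a non-HKT manifold of dimension 8. Neither the rank of
the bundle nor the dimension of the base can be lowered. There is no
K\"ahler counterpart of this example: the base of a holomorphic
submersion of a compact K\"ahler manifold is K\"ahler, as one sees by
integrating a power of the K\"ahler form along the fibers \cite{Bl}.

For an individual bundle, Theorem \ref{finsler} gives a necessary and
sufficient condition for $\Hopf(B)$ to be HKT. Every
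dilation-invariant HKT-metric is given by Verbitsky's formula, provided
that one allows a Finsler norm on $B$ and a form on $M$ which need not
be positive.

The main work is in (iii). The base carries a closed semipositive form,
degenerate along one quaternionic line at each point. The missing
positivity is supplied by the Lyapunov exponents of the holonomy.

Two questions are not settled here. We do not know whether (i) holds
for all non-compact $M$. We also do not know whether the particular
Hopf bundle $\Hopf(TM)$ can be HKT when $M$ is compact and not HKT.

\section{The quaternionic Hessian}

All manifolds are connected. A map is {\bf hypercomplex} if its
differential commutes with $I,J,K$. We put $(e_0,e_1,e_2,e_3)=(1,I,J,K)$.

A {\bf Hermitian form} is a field $h$ of real symmetric bilinear forms
invariant under $I,J,K$, of any signature. We write $h(\xi)$ for
$h(\xi,\xi)$, and call $h$ {\bf closed} if $\6\Omega_h=0$. Thus an
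HKT-metric is a closed positive definite Hermitian form. Closed forms
pull back to closed forms under hypercomplex maps. We also use the odd
derivation $\6_J=J^{-1}\bar\6J$ of the algebra $\Lambda^{*,0}$. Since
$J\Omega_h=\bar\Omega_h$, a closed form satisfies $\6_J\Omega_h=0$ too.

For a real function $f$, put $d^cf=-df\circ I$ and
\[
Q_f(\xi)=dd^cf(\xi,I\xi)+dd^cf(J\xi,K\xi),\qquad
|df|_\xi^2=\sum_{a=0}^3df(e_a\xi)^2 .
\]
Equivalently, $Q_f(\xi)=\sum_a\nabla^2f(e_a\xi,e_a\xi)$, where $\nabla$
is the Obata connection, the torsion-free connection preserving
$I,J,K$. On $\H^n$, the number $Q_f(\xi)$ at $x$ is the Laplacian at
$t=0$ of the function $f(x+t\xi)$, $t\in\H$. The form $Q_f$ is
Hermitian, and $\Omega_{Q_f}$ is a fixed non-zero real multiple of
$\6\6_Jf$ (see \cite{AV} and \cite[Claim 2.3]{V}). Hence $Q_f$ is
closed. It is natural under hypercomplex maps, and
\begin{equation}\label{rules}
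\begin{aligned}
Q_{F(f)}(\xi)&=F'(f)Q_f(\xi)+F''(f)|df|_\xi^2,\\
Q_{ff'}(\xi)&=fQ_{f'}(\xi)+f'Q_f(\xi)+2\sum_a df(e_a\xi)\,df'(e_a\xi).
\end{aligned}
\end{equation}

\begin{lemma}\label{large}
On a compact manifold, let $h_0$ be a semipositive Hermitian form, and
$h_1$ a Hermitian form which is positive definite on the kernel of
$h_0$. Then $h_1+Ah_0$ is positive definite for large $A$.
\end{lemma}

\begin{pf}
In the unit sphere bundle of any metric, the set $\{h_1\leq0\}$ is
compact and $h_0$ is positive on it.
\end{pf}

Throughout the paper, $\ell(z)=\log|z|^2$ for $z\in\H^n\setminus0$. The
next inequality is a quaternionic form of the gradient bound of
Donnelly and Fefferman \cite{DF}.

\begin{lemma}\label{selfbound}
Let $f$ be a convex combination of functions $\ell\circ g$,
$g\in GL(n,\H)$. Then $Q_f$ is positive definite, and
$|df|_v^2\leq Q_f(v)$ for all $v$.
\end{lemma}

\begin{pf}
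By \eqref{rules}, $Q_\ell(v)=8|v|^2/|z|^2-|d\ell|_v^2$. The vectors
$e_av$ are orthogonal and have length $|v|$, so
\[ |d\ell|^2_v=4|z|^{-4}\sum_a\langle z,e_av\rangle^2\leq4|v|^2/|z|^2\leq Q_\ell(v). \]
Both assertions persist under $GL(n,\H)$ and under convex combinations.
\end{pf}

\section{Autodual bundles}

The word ``autodual'' is taken from \cite{KV}. Let $B$ be an autodual
bundle on $M$, and $\pi:\Tot B\to M$ the projection. The connection
splits $T\Tot B$ as $\pi^*TM\oplus\pi^*B$, and $I,J,K$ act on both
summands. For $L=I,J,K$, the complex bundle $(B,L)$ has curvature of
type $(1,1)$, so it is holomorphic on $(M,L)$ by the Koszul--Malgrange
theorem. Hence $\Tot B$ is hypercomplex. This is the argument of
\cite[Claim 5.4]{V}, which needs no metric. Real dilations are
hypercomplex, so the structure descends to $\Hopf(B)$. We write $\pi$
for the projection of $\Hopf(B)$ as well.

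\begin{example}
Flat bundles are autodual. In a flat trivialization, $\Tot B$ is the
product of an open subset of $M$ with $\H^n$.
\end{example}

\begin{example}\label{obata}
It is well known that $TM$ with the Obata connection is autodual.
Indeed, let $\xi,\eta$ have type $(1,0)$ and $\zeta$ type $(0,1)$ for
$I$. By the Bianchi identity, the $(0,1)$-vector $R(\xi,\eta)\zeta$
equals the $(1,0)$-vector $-R(\eta,\zeta)\xi-R(\zeta,\xi)\eta$, so it
vanishes. As $R(\xi,\eta)$ commutes with $J$, it is zero. The same
argument applies to $J$ and $K$.
\end{example}

\section{Fibrations over an HKT-manifold}\label{S:base}

Part (i) is a special case of a statement which involves no structure
group. For a smooth positive density $\nu$ on a hypercomplex manifold,
put
\[ \rho_\nu=-Q_{\log(\nu/|\Theta|^2)}, \]
where $\Theta$ is a local $I$-holomorphic volume form. This is
independent of $\Theta$, and is a closed Hermitian form.

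\begin{definition}
A compact hypercomplex manifold is {\bf positive} if $\rho_\nu$ is
positive definite for some $\nu$.
\end{definition}

This is the positivity of the first quaternionic Bott--Chern class of
Fusi and Gentili, who proved that it holds for Joyce's hypercomplex
Lie groups \cite{FuG}. The Hopf manifold $(\H^n\setminus0)/q^\Z$ is
positive, since $\nu=|z|^{-4n}dz$ gives $\rho_\nu=2nQ_\ell$. The proof
below adapts a classical argument of Kodaira and Blanchard \cite{Bl}.

\begin{theorem}\label{fano}
Let $\pi:X\to M$ be a hypercomplex submersion of compact manifolds
whose fibers are positive. If $M$ is HKT, then so is $X$.
\end{theorem}

\begin{pf}
For each $x\in M$, choose a smooth family $\nu^x$ of positive densities
on the fibers such that $\rho_{\nu^x}$ is positive definite on
$\pi^{-1}(x)$. The same then holds over a neighbourhood of $x$. Take a
finite partition of unity $\chi_j$ subordinate to such neighbourhoods
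of points $x_j$, and a positive density $\nu_M$ on $M$. Put
\[ \nu=\pi^*\nu_M\cdot\prod_j(\nu^{x_j})^{\chi_j\circ\pi}. \]
In holomorphic coordinates adapted to $\pi$, one sees that $\rho_\nu$
restricts on $\pi^{-1}(x)$ to $\sum_j\chi_j(x)\rho_{\nu^{x_j}}$, which is
positive definite. If $g_M$ is an HKT-metric on $M$, then
$\rho_\nu+A\pi^*g_M$ is an HKT-metric for large $A$, by Lemma \ref{large}.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main} (i):}
Theorem \ref{fano} applies to $\Hopf(B)$. It also applies to
$\Hopf(B\oplus\H)$, where $\H$ is the trivial flat bundle. The map
$b\mapsto(b,1)$ is a hypercomplex immersion of $\Tot B$ into
$\Hopf(B\oplus\H)$, so $\Tot B$ is HKT. The tangent bundle is covered
by Example \ref{obata}. $\blacksquare$

\section{Invariant HKT-metrics on $\Hopf(B)$}

Dilations act on $\Hopf(B)$ through the compact group $\R^*/q^\Z$. By
averaging, $\Hopf(B)$ is HKT if and only if it has a dilation-invariant
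HKT-metric. We describe all such metrics.

\begin{definition}
A {\bf Finsler function} on $B$ is a smooth function $\Psi>0$ on
$\Tot^\circ B$ with $\Psi(tb)=t^2\Psi(b)$ for all $t\in\R^*$.
\end{definition}

\begin{theorem}\label{finsler}
Let $B$ be an autodual bundle on a compact hypercomplex manifold $M$.
The dilation-invariant HKT-metrics on $\Hopf(B)$ are exactly the
positive definite forms
\begin{equation}\label{ansatz}
\pi^*h+c\,Q_{\log\Psi},
\end{equation}
where $h$ is a closed Hermitian form on $M$, $\Psi$ is a Finsler
function, and $c>0$ is a constant.
\end{theorem}

The metric of \cite{V} is the case where $h$ is an HKT-metric and
$\Psi$ is a parallel Hermitian metric on $B$. For the proof we need a
lemma. Let $\Lambda$ be the adjoint of multiplication by the standard
$(2,0)$-form of $\H^n$. Note that $\Lambda\Omega_h$ is proportional to
the Euclidean trace of $h$.

\begin{lemma}\label{vanish}
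Let $\beta$ be a dilation-invariant $(r,0)$-form on $\H^n\setminus0$,
with $r=1$ or $2$. If $\6\beta=\6_J\beta=\Lambda\beta=0$, then $\beta=0$.
\end{lemma}

\begin{pf}
On flat $\H^n$, the commutator $[\Lambda,\6_J]$ is a non-zero multiple
of $\6^*$ (see \cite{V2}). Hence $\6\beta=\6^*\beta=0$, and the
coefficients of $\beta$ are harmonic. They are homogeneous of degree
$-r$. A non-zero homogeneous harmonic function on $\R^{4n}\setminus0$
has degree $\geq0$ or $\leq2-4n$. This leaves only the case $n=1$,
$r=2$, in which $\Lambda$ is injective.
\end{pf}

\noindent{\bf Proof of Theorem \ref{finsler}:}
The form \eqref{ansatz} is closed and dilation-invariant. Conversely,
let $g$ be an invariant HKT-metric, lifted to $\Tot^\circ B$. Choose a
Hermitian metric on $B$. On each fiber, the Euclidean trace of $g$ is
positive, even, and homogeneous of degree $-2$. The trace of $Q_\phi$
is $4\Delta\phi$, and $\Delta\ell=(8n-4)/|z|^2$. Solving the Poisson
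equation on the unit spheres, we find a smooth function
\[ \phi=c\,\log|b|^2+f \]
such that $g-Q_\phi$ is traceless on every fiber. Here $c>0$ is a
function on $M$, and $f$ is invariant under $\R^*$.

Put $\beta=\Omega_{g-Q_\phi}$. Then $\6\beta=\6_J\beta=0$, and the
dilation by $t$ takes $\beta$ to
\begin{equation}\label{dilate}
\beta-\log(t^2)\,\pi^*\Omega_{Q_c}.
\end{equation}
By Lemma \ref{vanish}, $\beta$ restricts to zero on the fibers.

Let $\theta_j$ be the pullback of a local frame of $\Lambda^{1,0}M$, and
$\mathcal I\subset\Lambda^{*,0}$ the ideal generated by the $\theta_j$.
Then $\6\theta_j,\6_J\theta_j\in\mathcal I^2$. Write
$\beta=\sum\theta_j\wedge\beta_j$. The restrictions of the $\beta_j$ to
the fibers are determined by $\beta$ modulo $\mathcal I^2$, so they are
dilation-invariant by \eqref{dilate}. The equations
$\6\beta=\6_J\beta=0$, read modulo $\mathcal I^2$, say that these
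restrictions are killed by $\6$ and $\6_J$. They vanish by Lemma
\ref{vanish}. Thus $\beta=\sum_{i<j}b_{ij}\theta_i\wedge\theta_j$. The
same equations modulo $\mathcal I^3$ show that the functions $b_{ij}$
are constant on the fibers.

Therefore $g-Q_\phi=\pi^*h$ for a closed Hermitian form $h$ on $M$. In
particular $\beta$ is dilation-invariant, and \eqref{dilate} gives
$Q_c=0$. The trace of $Q_c$ for any Hermitian metric is an elliptic
operator without zero order term, applied to $c$. So $c$ is constant
by the maximum principle. Take $\Psi=e^{\phi/c}$. $\blacksquare$

\section{Holonomy with an invariant measure}\label{S:measure}

The following argument resembles the symmetrization used in \cite{FG}.

\medskip

\noindent{\bf Proof of Theorem \ref{main} (ii):}
By (i), it suffices to construct an HKT-metric on $M$ from an
HKT-metric $g$ on $\Hopf(B)$. The Hopf manifold is a principal bundle
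over $\H P^{n-1}$ for the compact group $\H^*/q^\Z$, whose action
commutes with $G$. Using Haar measure, we lift the invariant measure to
a $G$-invariant probability measure on the Hopf manifold. Parallel
transport then gives well defined measures $\nu_x$ on all fibers of
$\Hopf(B)$.

For a function $f$ on $\Hopf(B)$, put $\langle f\rangle(x)=\int f\,d\nu_x$.
In a trivialization by radial parallel transport, $\nu_x$ does not
depend on $x$. Hence $\langle f\rangle$ is smooth, and
\[ \xi\langle f\rangle=\langle\tilde\xi f\rangle, \]
where $\tilde\xi$ is the horizontal lift of a vector field $\xi$.
Define a positive definite Hermitian form on $M$ by
$g'(\xi)=\langle g(\tilde\xi)\rangle$. Since the curvature has type
$(1,1)$, the lift of $[\xi,\eta]$ is $[\tilde\xi,\tilde\eta]$ for vector
fields of type $(1,0)$. For three such fields, Cartan's formula gives
\[
\6\Omega_{g'}(\xi,\eta,\zeta)=
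\big\langle\6\Omega_g(\tilde\xi,\tilde\eta,\tilde\zeta)\big\rangle=0 .
\]
So $g'$ is HKT. $\blacksquare$

\section{Hypercomplex 8-manifolds without HKT-metrics}

Let $U\subset\H^2$ be the set of pairs $x=(x_1,x_2)$ which are linearly
independent over $\R$. The group $GL^+(2,\R)$ acts on $U$ by real linear
combinations. The action is hypercomplex, free and proper, and the
quotient is the compact Grassmannian of oriented planes in $\R^4$.

Let $\Sigma$ be a compact Riemann surface of genus at least 2. Write it
as a quotient of the upper half-plane by a group
$\Gamma\subset SL(2,\R)$ containing $-1$. Then
\[ M_\Sigma=U/(\Gamma\times2^\Z) \]
is a compact hypercomplex 8-manifold. It is the Swann bundle of the
conformally flat manifold $\Sigma\times S^2$, divided by a dilation
(see \cite{J,PPS}), but we shall not use this description. Put
\[
\mu=|\Im(x_2\bar x_1)|,\qquad \tau=x_1^{-1}x_2,\qquad
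p=\Re\tau+\sqrt{-1}\,|\Im\tau| .
\]
The function $\mu$ is the area of the parallelogram spanned by
$x_1,x_2$, so $GL^+(2,\R)$ multiplies it by the determinant. Hence
$Q_{\log\mu}$ is a closed Hermitian form on $M_\Sigma$. The group acts
on $\tau$ by real M\"obius transformations, so $p$ is equivariant and
defines a map $p:M_\Sigma\to\Sigma$. We give $\Sigma$ its hyperbolic
metric, with Laplacian $\Delta=\operatorname{div}\operatorname{grad}$.

\begin{lemma}\label{base}
We have $Q_{\log\mu}(\xi)=|d\log\mu|_\xi^2$, and the kernel of this form
is a quaternionic line subbundle $\mathcal D\subset TM_\Sigma$. There is
a norm on $\mathcal D$ such that, for every function $f$ on an open
subset of $\Sigma$ and every $\xi\in\mathcal D$,
\[
Q_{f\circ p}(\xi)=(\Delta f)\,\|\xi\|^2,\qquad
|d(f\circ p)|_\xi=|\nabla f|\,\|\xi\| .
\]
\end{lemma}

\begin{pf}
The group $SO(4)$, acting on both coordinates by $y\mapsto uyv$ with
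$|u|=|v|=1$, preserves $\mu$ and $p$. It maps quaternionic lines
isometrically to quaternionic lines, so it is compatible with the
operator $Q$. Together with $GL^+(2,\R)$ it acts transitively on $U$.
We may therefore compute at $x=(1,i)$.

Let $\xi=(a,b)$ and $w=b+ai$. Along the line $x+t\xi$,
\[ \Im(x_2\bar x_1)=i+\Im(tw)+t\,\Im(b\bar a)\,\bar t . \]
The last term is harmonic in $t\in\H$. The Hessian of $\log|\cdot|$ on
$\Im\H$ at $i$ is the form $|y|^2-2\langle y,i\rangle^2$. Hence
$Q_{\log\mu}(\xi)=3|w|^2-2|w|^2=|w|^2$, and also
$|d\log\mu|^2_\xi=|w|^2$. The kernel is spanned by $\xi=(1,-i)$.

For this $\xi$ we have
\[ \tau=(1+t)^{-1}(1-t)i=i-2ti+2t^2i+O(|t|^3). \]
The linear term is a similarity with ratio 2, and the Laplacian of
$\tau$ at $t=0$ is $-8i$. Let $\alpha=\Re\tau$ and $y=|\Im\tau|$. At
$\tau=i$, the Laplacian in $\tau$ of $f(\alpha,y)$ is
$f_{\alpha\alpha}+f_{yy}+2f_y$. Therefore
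\[
Q_{f\circ p}(\xi)=4(f_{\alpha\alpha}+f_{yy}+2f_y)-8f_y=4\Delta f,\qquad
|d(f\circ p)|^2_\xi=4|\nabla f|^2 .
\]
A Hermitian form on a quaternionic line is determined by its value on
one vector. So the lemma holds with
$\|\xi\|^2=\frac12\sum_a|dp(e_a\xi)|^2$.
\end{pf}

The next obstruction is of the Harvey--Lawson kind; compare \cite{GLV}.

\begin{proposition}\label{nonHKT}
The manifold $M_\Sigma$ is not HKT.
\end{proposition}

\begin{pf}
Let $\Theta$ be a non-zero constant $(4,0)$-form on $\H^2$. The group
$GL^+(2,\R)$ multiplies $\Theta$ by the square of the determinant. Hence
$\6_J(\mu^{-2})\wedge\bar\Theta$ descends to $M_\Sigma$. If $g$ is an
HKT-metric, then
\[
d\big(\Omega_g\wedge\6_J(\mu^{-2})\wedge\bar\Theta\big)
=\Omega_g\wedge\6\6_J(\mu^{-2})\wedge\bar\Theta .
\]
By \eqref{rules} and Lemma \ref{base},
$Q_{\mu^{-2}}=2\mu^{-2}Q_{\log\mu}$ is semipositive and nowhere zero.
Diagonalizing it with respect to $g$, we see that the right side is a
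fixed non-zero constant times a positive multiple of
$\Omega_g^2\wedge\bar\Omega_g^2$. This contradicts Stokes' theorem.
\end{pf}

\section{Expanding matrices}

In this section and the next, $G\subset GL(n,\H)$ preserves no
probability measure on $\H P^{n-1}$. Given $g_1,\dots,g_k\in G$, we put
$g_{-s}=g_s^{-1}$, and $s$ runs over $\pm1,\dots,\pm k$.

We use two published results.

\medskip

\noindent{\bf Furstenberg--Kifer} \cite[Theorem 3.9]{FK}.
Let $\sigma$ be a finitely supported probability measure on $GL(d,\R)$,
and let $X_1,X_2,\dots$ be independent with law $\sigma$. There are
subspaces $\R^d=V_0\supsetneq\dots\supsetneq V_r\supsetneq V_{r+1}=0$,
invariant under the support of $\sigma$, and numbers
$\chi_0>\dots>\chi_r$, such that for each $z\in V_i\setminus V_{i+1}$ one
has $\frac1m\log|X_m\cdots X_1z|\to\chi_i$ almost surely.

\medskip

\noindent{\bf Vapnik--Chervonenkis} \cite{VC}.
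Given $D$ and $\epsilon>0$, there is $k\geq2$ with the following
property. For every probability measure $\nu$ on $\R^D$, with
probability greater than $1/2$, the empirical measure of $k$
independent samples differs from $\nu$ by at most $\epsilon$ on all
half-spaces simultaneously.

\begin{proposition}\label{expand}
There is $k\geq2$ such that, for every $R>0$, one can find
$g_1,\dots,g_k\in G$ with
\[ \frac1{2k}\sum_s\ell(g_sz)\geq\ell(z)+R\qquad\text{for all }z\neq0 . \]
\end{proposition}

It is essential that $k$ does not depend on $R$. Steps 1 and 2 below
are known arguments, originating in Furstenberg's theorem \cite{Fu};
compare \cite{FM,PSS}.

\medskip

\begin{pf}
The group $G$ preserves no probability measure on the real projective
space $\P=\P(\R^{4n})$, which maps equivariantly to $\H P^{n-1}$. By
compactness of the space of probability measures, the same is true of
some finite subset $E=E^{-1}$ of $G$. Let $\sigma$ be the uniform
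measure on $E$, and put
\[ \psi_m(z)=\int\big(\ell(gz)-\ell(z)\big)\,d\sigma^{*m}(g). \]
These are continuous functions on $\P$. The functions $\psi_m/m$ are
uniformly bounded, and converge to $2\chi_i$ on $V_i\setminus V_{i+1}$.

{\bf Step 1:} $\chi_r>0$. Let $V=V_r$ and $e=\dim V$, and give $\P(V)$
the round probability measure. For $g$ in the group generated by $E$,
the Jacobian of $g$ on $\P(V)$ is
$j_g=|\det(g|_V)|\,(|gz|/|z|)^{-e}$. The operators
$W_gf=j_g^{1/2}\,f\circ g$ are unitary on $L^2(\P(V))$, and
$W=\int W_g\,d\sigma(g)$ is self-adjoint.

Suppose that $\|W\|=1$. Since
$|\langle Wf,f\rangle|\leq\langle W|f|,|f|\rangle$, there are unit
vectors $f_j\geq0$ with $\langle Wf_j,f_j\rangle\to1$. Then
$W_gf_j-f_j\to0$ for all $g\in E$. A weak limit of the measures with
densities $f_j^2$ is then $E$-invariant, a contradiction. So $\|W\|<1$.

The integral of $\log|\det(g|_V)|$ against the symmetric measure
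$\sigma^{*m}$ is zero. Jensen's inequality therefore gives
\[ m\log\|W\|\geq\log\langle W^m1,1\rangle\geq-\frac e4\int_{\P(V)}\psi_m . \]
Dividing by $m$ and passing to the limit, we get
$\chi_r\geq-\frac2e\log\|W\|>0$.

{\bf Step 2:} $\psi_m>0$ everywhere for some $m$. Let
$P_0f=\int f\circ g\,d\sigma(g)$, so that
$\psi_m=\sum_{i<m}P_0^i\psi_1$. Suppose that $\psi_m(z_m)\leq0$ for each
$m$. A weak limit $\nu$ of the measures
$\frac1m\sum_{i<m}(P_0^*)^i\delta_{z_m}$ is $P_0$-invariant and has
$\int\psi_1\,d\nu\leq0$. But $\int\psi_1\,d\nu=\int(\psi_m/m)\,d\nu$, and
by dominated convergence this tends to a limit $\geq2\chi_r>0$. This is
a contradiction.

{\bf Step 3:} reduction to $k$ matrices. Fix $m$ and $c>0$ with
$\psi_m\geq c$. Choose $A$ with $|\ell\circ g-\ell|\leq A$ for all $g$ in
the support of $\sigma^{*m}$. For $\nu=\sigma^{*jm}$, iteration gives
$\psi_{jm}\geq jc$, and $|\ell\circ g-\ell|\leq jA$ on the support of
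$\nu$. For a unit vector $z$ and any probability measure $\nu'$ on this
support,
\begin{equation}\label{layer}
\int\ell(gz)\,d\nu'(g)=-jA+\int_{-jA}^{jA}\nu'\{g:|gz|^2>e^t\}\,dt .
\end{equation}
The set in braces is the preimage of a half-space under the map
$g\mapsto g^{T}g$ to real symmetric matrices.

Take $k$ from the Vapnik--Chervonenkis theorem for $\epsilon=c/4A$. It
does not depend on $j$. If $g_1,\dots,g_k$ are independent with law
$\nu$, so are their inverses. Hence, with positive probability, both
empirical measures are $\epsilon$-close to $\nu$ on all sets occurring
in \eqref{layer}. For such a choice,
\[ \frac1{2k}\sum_s\ell(g_sz)\geq jc-2jA\epsilon=jc/2\qquad(|z|=1). \]
It remains to take $j\geq2R/c$.
\end{pf}

We now replace $\ell$ by a function whose increments have gradients
bounded in terms of $k$ alone. The expansion can then be made larger
than this bound.

\begin{proposition}\label{weight}
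There are $k\geq2$, elements $g_1,\dots,g_k\in G$, a constant $C>0$, and
a convex combination $\lambda$ of functions $\ell\circ g$, $g\in G$, such
that the functions $f_s=\lambda\circ g_s-\lambda$ satisfy
\begin{gather}
\sum_sf_s\geq2k(C+1),\label{gain}\\
|df_s|_v^2\leq C\,Q_\lambda(v),\qquad
|df_s|_v^2\leq C\,Q_{\lambda\circ g_s}(v).\label{loss}
\end{gather}
\end{proposition}

\begin{pf}
Take $k$ from Proposition \ref{expand}, put $C=32k$, and choose the
$g_s$ for $R=C+1$. Let $Pf=\frac1{2k}\sum_sf\circ g_s$, and write $Q_j$
for $Q_{P^j\ell}$. The forms $Q_0,Q_1$ are positive definite and
dilation-invariant, so $Q_1\leq bQ_0$ for some constant $b$. Pulling
back by products of the $g_s$ and averaging, we get $Q_{j+1}\leq bQ_j$
for all $j$. Choose $N\geq1$ with $2^N\geq b$, and put
\[
\lambda=\sum_{j=0}^Na_jP^j\ell,\qquad a_j=2^{-j}a_0,\qquad\sum_{j=0}^Na_j=1 .
\]
From $P\ell\geq\ell+C+1$ we get $P\lambda\geq\lambda+C+1$, which is
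\eqref{gain}.

Fix a tangent vector $v$ and omit it from the notation. By Lemma
\ref{selfbound},
\[ |d((P^j\ell)\circ g_s)|^2\leq Q_{(P^j\ell)\circ g_s}\leq2k\,Q_{j+1}. \]
Since $Q_\lambda=\sum a_jQ_j$ and $a_Nb\leq1$, the Cauchy inequality gives
\[
\sum_{j=0}^Na_j\sqrt{Q_{j+1}}\leq
2\sum_{j=1}^Na_j\sqrt{Q_j}+\sqrt{a_Nb}\,\sqrt{a_NQ_N}\leq3\sqrt{Q_\lambda}.
\]
Thus $|d(\lambda\circ g_s)|\leq3\sqrt{2kQ_\lambda}$. Also
$|d\lambda|\leq\sqrt{Q_\lambda}$, so $|df_s|\leq4\sqrt{2kQ_\lambda}$. This
is the first inequality in \eqref{loss}. The second follows from the
first, because $f_s=-f_{-s}\circ g_s$.
\end{pf}

\section{HKT-manifolds fibered over non-HKT manifolds}\label{S:new}

\begin{theorem}\label{construction}
There are a compact Riemann surface $\Sigma$ of genus $k\geq2$, a flat
bundle $B$ on $M_\Sigma$ with holonomy in $G$, and a Finsler function
$\Psi$ on $B$, such that
\[ A\,\pi^*Q_{\log\mu}+Q_{\log\Psi} \]
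is an HKT-metric on $\Hopf(B)$ for all large $A$.
\end{theorem}

\begin{pf}
Fix the data of Proposition \ref{weight}. The functions $f_s$ are
dilation-invariant, so $R_0=\max_s\sup|f_s|$ is finite. We shall attach
$k$ long handles to a sphere, with monodromy $g_s$ along the handles.
The 2-forms $\Delta w\,dS$ and $|\nabla w|\,|\nabla w'|\,dS$, where $dS$
is the area form, depend only on the conformal structure. They may
therefore be computed in any convenient conformal metric.

{\bf Step 1:} functions on the punctured sphere. Choose $2k$ points
$p_s\in\C P^1$, with disjoint closed coordinate discs $|\zeta_s|\leq1$
centered at them. Put $t_s=-\log|\zeta_s|$ on the punctured discs. Let
$\eta\geq0$ be a smooth 2-form of integral $2\pi$, supported outside
the discs. We claim that there are $T>0$ and smooth functions $w_s$ on
the punctured sphere with
\begin{equation}\label{green}
w_s=\delta_{sr}\,t_r\ \text{ on }\{t_r\geq2T\},\qquad
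R_0\int|\Delta w_s\,dS-\eta|\leq1 .
\end{equation}
Start with a solution $w^0_s$ of $\Delta w^0_s\,dS=\eta-2\pi\delta_{p_s}$.
The function $u=w^0_s-\delta_{sr}t_r$ extends harmonically to the disc
around $p_r$. Replace it there by $\chi(t_r/T)u$, where $\chi$ is a
fixed smooth function equal to 1 on $(-\infty,1]$ and to 0 on
$[2,\infty)$. In the flat cylinder metric,
\[ \Delta\big(\chi(t_r/T)u\big)=T^{-2}\chi''u+2T^{-1}\chi'\,\6u/\6t_r . \]
Here $u$ is bounded and $\6u/\6t_r=O(e^{-t_r})$. So the $L^1$-norm of
this expression is $O(1/T)$, and \eqref{green} holds for large $T$. We
fix $T$ and the $w_s$. Let $S_0$ be the compact surface obtained by
removing the discs $\{t_s>2T\}$ from the sphere.

{\bf Step 2:} the surface and the bundle. Let $L>4T$, and remove the
discs $\{t_s\geq L-2T\}$ from the sphere. Identify the annulus
$N_s=\{2T<t_s<L-2T\}$ with $N_{-s}$ by $\zeta_s\zeta_{-s}=e^{-L}$, so
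that $t_s+t_{-s}=L$. The result is a compact Riemann surface
\[ \Sigma=S_0\sqcup N_1\sqcup\dots\sqcup N_k \]
of genus $k$. Glue the trivial bundle with fiber $\H^n$ by identifying
the vector $z$ over $N_s$ with $g_sz$ over $N_{-s}$. This gives a flat
bundle on $\Sigma$ with holonomy in $G$. Let $B$ be its pullback to
$M_\Sigma$ by $p$.

For $y$ in the cut sphere and $z\neq0$, put
\[ \phi(y,z)=\lambda(z)+\frac1L\sum_sw_s(y)f_s(z). \]
Over $N_s$ this equals
\begin{equation}\label{neck}
\Big(1-\frac{t_s}L\Big)\lambda(z)+\frac{t_s}L\,\lambda(g_sz),
\end{equation}
which is compatible with the gluing. So $\phi$ defines a smooth
function on $\Tot^\circ B$, and $e^\phi$ is a Finsler function.

{\bf Step 3:} a pointwise estimate. In a flat trivialization, the
kernel of $\pi^*Q_{\log\mu}$ consists of the vectors $\xi+v$ with
$\xi\in\mathcal D$ and $v$ vertical. Write $\phi_y=\phi(y,\cdot)$. By
\eqref{rules} and Lemma \ref{base},
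\begin{equation}\label{hess}
Q_\phi(\xi+v)\geq\frac{\|\xi\|^2}L\sum_sf_s\,\Delta w_s
-\frac{2\|\xi\|}L\sum_s|\nabla w_s|\,|df_s|_v+Q_{\phi_y}(v).
\end{equation}

Over $N_s$, the only non-zero function among the $w_r$ is $w_s=t_s$,
which is harmonic. By \eqref{neck} and \eqref{loss}, the form
$Q_{\phi_y}$ is positive definite and $|df_s|_v^2\leq C\,Q_{\phi_y}(v)$.

Over $S_0$, the functions $w_s$ are bounded independently of $L$. So for
large $L$ we have $Q_{\phi_y}\geq\frac12Q_\lambda$, and hence
$|df_s|^2_v\leq2C\,Q_{\phi_y}(v)$ for all $s$.

Apply the inequality $2ab\leq2a^2+\frac12b^2$ to the middle term of
\eqref{hess}, and \eqref{gain} to the first term. We obtain
\begin{equation}\label{kappa}
Q_\phi(\xi+v)\geq\kappa(y)\|\xi\|^2+\tfrac12Q_{\phi_y}(v),
\end{equation}
where the function $\kappa$ on $\Sigma$ is defined by
\[
\kappa\,dS=-\frac{2C}{L^2}|\nabla t_s|^2\,dS
\]
on $N_s$, and by
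\[
\kappa\,dS=\frac1L\Big(2k(C+1)\eta-R_0\sum_s|\Delta w_s\,dS-\eta|\Big)
-\frac{4C}{L^2}\Big(\sum_s|\nabla w_s|\Big)^2dS
\]
on $S_0$.

{\bf Step 4:} integration. We have
$\int_{N_s}|\nabla t_s|^2dS\leq2\pi L$, and the integral of
$(\sum|\nabla w_s|)^2dS$ over $S_0$ does not depend on $L$. With
\eqref{green}, this gives
\[
L\int_\Sigma\kappa\,dS\geq4\pi k(C+1)-2k-4\pi kC-O(1/L)=(4\pi-2)k-O(1/L).
\]
Fix $L$ so large that the right side is positive. The function $\kappa$
is bounded, and continuous away from finitely many circles. So there is
a smooth function $\kappa'\leq\kappa$ on $\Sigma$ with mean value $c>0$.
Solve $\Delta u=c-\kappa'$ on $\Sigma$, and put
$\log\Psi=\phi+u\circ p\circ\pi$. By \eqref{kappa} and Lemma \ref{base},
\[ Q_{\log\Psi}(\xi+v)\geq c\|\xi\|^2+\tfrac12Q_{\phi_y}(v). \]
Thus $Q_{\log\Psi}$ is positive definite on the kernel of the
semipositive form $\pi^*Q_{\log\mu}$. Both forms are closed and descend
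to the compact manifold $\Hopf(B)$. Lemma \ref{large} finishes the proof.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main} (iii):}
For $m=2$, combine Theorem \ref{construction} with Proposition
\ref{nonHKT}. For $m>2$, let $M$ be the product of $M_\Sigma$ with a
flat torus $\H^{m-2}/\Z^{4m-8}$, and pull $B$ back to $M$. The new Hopf
bundle is the product of the old one with the torus, so it is HKT. The
manifold $M$ is not HKT, because it contains $M_\Sigma$ as a
hypercomplex submanifold. $\blacksquare$

\end{document}
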